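# Number Restrictions on Role Chains with Inverses Make $\mathcal{ALC}$ Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the description logics $\mathcal{ALCN}(M)$ of Baader and Sattler. They extend $\mathcal{ALC}$ with unqualified number restrictions on roles built with a set $M$ of constructors, chosen from composition, union, intersection and inversion. The decidability of $\mathcal{ALCN}(\circ,{}^-)$ has been unresolved since the family was introduced in 1996.

We prove that its concept satisfiability problem is undecidable, over arbitrary and over finite interpretations. One role name $r$ and number restrictions on $r^-$, $r\circ r$ and $r^-\circ r^-$ suffice. The result is tight in two ways. Decidability returns if each chain contains at most one inverse, and also if chains have length at most two and none consists of two role names. Finally, we show that composition alone causes NExpTime-hardness. Consequently, each of the sixteen logics $\mathcal{ALCN}(M)$ is PSpace-complete, NExpTime-complete or undecidable.

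## 1. Introduction

Number restrictions are among the oldest constructors of description logics. They usually count the successors along a single role, so one can say that a person has two parents, but not that a person has exactly four grandparents. For that, one must count the distinct end points of a *role chain*. Baader and Sattler [BS96, BS99] began the systematic study of such counting. For $M\subseteq\{\circ,\sqcup,\sqcap,{}^-\}$, their logic $\mathcal{ALCN}(M)$ allows roles built with the constructors from $M$ in number restrictions, while existential and value restrictions use role names only.

Without composition, all these logics are PSpace-complete [Tob01]. With composition the tree-model property fails. Baader and Sattler proved that concept satisfiability is nevertheless decidable for $\mathcal{ALCN}(\circ)$, and that it is undecidable for $\mathcal{ALCN}(\circ,\sqcap)$ and $\mathcal{ALCN}(\circ,\sqcup,{}^-)$. This left two gaps, $\mathcal{ALCN}(\circ,\sqcup)$ and $\mathcal{ALCN}(\circ,{}^-)$. Grandi gave a tableau algorithm for the first [Gra03]. He also approached the second from both sides [Gra02]: without inverses, even qualified counting along chains is in NExpTime, whereas $\mathcal{ALCN}(\circ,{}^-)$ is undecidable once inverses are *also* admitted in value restrictions. To our knowledge, $\mathcal{ALCN}(\circ,{}^-)$ itself has remained open.

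**Motivation and contribution.** With no TBox available, a reduction must make a whole grid reachable from one element in a bounded number of steps, as in the spy-point technique [BS95]. The earlier reductions use intersection, union or inverse value restrictions for this purpose. In $\mathcal{ALCN}(\circ,{}^-)$, an element found through an inverse role can be counted, but no concept can be imposed on it directly. Moreover, each satisfiable concept has a model arranged in layers, with all arcs leading from one layer to the next. So a chain can never assert the existence of a shortcut from the root.

We show that counting is enough. If a set is known to contain $k$ reachable elements and is declared to have at most $k$ elements, then all its elements are reachable. We apply this observation to sets of grandparents, where it forces previously unconstrained parents to become reachable as well.

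Section 3 uses this mechanism to prove that $\mathcal{ALCN}(\circ,{}^-)$ is undecidable. The result implies both of the earlier undecidability theorems involving inverses. Section 4 proves NExpTime-hardness of $\mathcal{ALCN}(\circ)$, matching Grandi's upper bound. Section 5 gives two decidable fragments that combine composition with inverses, and assembles the classification.

## 2. Preliminaries

We write $\mathbb Z_n$ for the integers modulo $n$. We put $\mathbf x=(1,0)$ and $\mathbf y=(0,1)$. The letter $\mathbf u$ ranges over $\{\mathbf x,\mathbf y\}$, and $\bar{\mathbf u}$ is the other of the two vectors.

**Roles and concepts.** An *$M$-role* is built from role names with the constructors in $M$, read as the usual operations on binary relations. The concepts of $\mathcal{ALCN}(M)$ are given by
$$C,D ::= A\mid \neg C\mid C\sqcap D\mid \exists r.C\mid ({\ge}k\,R)\mid({\le}k\,R),$$
where $A$ is a concept name, $r$ is a role name, $R$ is an $M$-role, and $k\in\mathbb N$ is written in binary. We use $\sqcup$, $\to$ and $\forall r$ as abbreviations.

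For an interpretation $\mathcal I$, let $R^{\mathcal I}(d)=\{e\mid (d,e)\in R^{\mathcal I}\}$. An element $d$ satisfies $({\ge}k\,R)$ if $|R^{\mathcal I}(d)|\ge k$, and likewise for $\le$. The other constructors have their standard meaning. A *model* of $C$ is a pair $(\mathcal I,o)$ with $o\in C^{\mathcal I}$. The *depth* of $C$ is the nesting depth of its existential and value restrictions.

Pairs in $r^{\mathcal I}$, for a role name $r$, are called *arcs*. A *letter* is a role name or its inverse. A *chain* is a non-empty word of letters, read as their composition. Every $\{\circ,{}^-\}$-role is equivalent to a chain.

**Tilings.** A *domino system* is a triple $\mathcal D=(T,\Theta_{\mathbf x},\Theta_{\mathbf y})$ with $T$ finite and $\Theta_{\mathbf u}\subseteq T\times T$. Let $P$ be a subset of $\mathbb Z^2$ or a torus $\mathbb Z_n^2$. A *tiling* of $P$ is a map $\tau\colon P\to T$ with $(\tau(i),\tau(i+\mathbf u))\in\Theta_{\mathbf u}$ whenever $i,i+\mathbf u\in P$.

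**Fact 2.1.**

1. A domino system tiles $\mathbb N^2$ iff it tiles $\mathbb Z^2$, and this property is $\Pi^0_1$-complete [Ber66].
2. Tiling some torus $\mathbb Z_n^2$ is $\Sigma^0_1$-complete [GK72] (see also [BGG97, Sec. 3.1]).
3. Given $\mathcal D$, $t_0\in T$ and $n\ge1$ in unary, it is NExpTime-hard to decide whether $\{0,\dots,2^{n+1}-2\}^2$ has a tiling with $t_0$ at the origin.

Item 3 comes from the usual simulation of a time-bounded nondeterministic machine [vEB97]. The input is wired into the tiles and accepting configurations repeat forever, so any sufficiently large exponential side length works.

**Known cases.** The following results are needed only for the final classification.

**Fact 2.2.** Concept satisfiability is undecidable for $\mathcal{ALCN}(\circ,\sqcap)$ [BS99]. It is PSpace-complete for $\mathcal{ALCN}(M)$ whenever $\circ\notin M$, since these logics lie between $\mathcal{ALC}$ [SS91] and $\mathcal{ALCQI}b$ [Tob01, Ch. 4].

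## 3. Negative results I: Grandparents meet grandchildren

Fix a role name $r$ and a domino system $\mathcal D$. For an element $d$, we write $d^{\downarrow}$, $d^{\downarrow\downarrow}$, $d^{\uparrow}$ and $d^{\uparrow\uparrow}$ for its sets of successors along $r$, $r\circ r$, $r^-$ and $r^-\circ r^-$. These are its *children*, *grandchildren*, *parents* and *grandparents*. In $(\mathcal I,o)$, an element is *reachable* if a possibly empty path of $r$-arcs leads to it from $o$. A parent of a reachable element need not be reachable.

The intended model contains a grid, coloured by coordinates modulo 2. Its *vertices* are children of two *hubs*, in a chessboard pattern. Its *edges* and *squares* are children of their vertices. Each square and its four edges have a common child, a *face*. Squares are close enough to the hubs to count them, and faces tie edges to squares. A finite gadget, joined to the grid through a *tag*, starts the construction.

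A *colour* is an element $c=(c_1,c_2)\in\mathbb Z_2^2$, and its parity is $\operatorname{par}(c)=c_1+c_2\bmod 2$. The concept names in the second column of Table 1 are called *labels*. There, $p$ ranges over $\{0,1\}$, while $c$ and $q$ range over colours.

| Level | Label | Required children | Optional children | Bounds |
|---|---|---|---|---|
| 0 | $\mathsf{Root}$ | $\mathsf G,\mathsf G_0,\mathsf G_1$ | | ${\downarrow\downarrow}\le4$ |
| 1 | $\mathsf G$ | $\mathsf A_2,\mathsf B_2$ | | ${\downarrow\downarrow}\le3$ |
| 1 | $\mathsf G_p$ | $\mathsf A_2,\mathsf{Hub}_p$ | | |
| 2 | $\mathsf A_2$ | $\mathsf A_3$ | | |
| 2 | $\mathsf B_2$ | $\mathsf A_3,\mathsf B_3,\mathsf{Mid}$ | | ${\downarrow\downarrow}\le2$ |
| 2 | $\mathsf{Hub}_p$ | | $\mathsf A_3$, $\mathsf{Mid}$, all $\mathsf V_c$ with $\operatorname{par}(c)=p$ | |
| 3 | $\mathsf A_3$ | $\mathsf A_4$ | | ${\uparrow}\ge4$, ${\uparrow\uparrow}\le3$ |
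| 3 | $\mathsf{Mid}$ | $\mathsf A_4$ | | ${\uparrow\uparrow}\ge3$ |
| 3 | $\mathsf B_3$ | $\mathsf A_4,\mathsf B_4$ | | ${\downarrow\downarrow}\le1$ |
| 3 | $\mathsf V_c$ | $\mathsf E_{c,\mathbf u}$ and $\mathsf E_{c+\mathbf u,\mathbf u}$ for both $\mathbf u$; all four $\mathsf S_q$ | $\mathsf A_4,\mathsf B_4$ | ${\uparrow}\le1$, ${\downarrow\downarrow}\le5$ |
| 4 | $\mathsf A_4$ | $\mathsf{Tag}$ | | ${\uparrow}\ge5$, ${\uparrow\uparrow}\le4$ |
| 4 | $\mathsf B_4$ | $\mathsf{Tag}$ | | ${\uparrow\uparrow}\ge2$ |
| 4 | $\mathsf E_{c,\mathbf u}$ | $\mathsf F_c,\mathsf F_{c+\bar{\mathbf u}}$; also $\mathsf{Tag}$ if $\mathbf u=\mathbf x$ and $c_1=0$ | | ${\uparrow\uparrow}\ge2$ |
| 4 | $\mathsf S_q$ | $\mathsf F_q$ | | ${\uparrow}\ge4$, ${\uparrow\uparrow}\le2$ |
| 5 | $\mathsf F_q$ | | | ${\uparrow\uparrow}\le4$ |
| 5 | $\mathsf{Tag}$ | | | ${\uparrow\uparrow}\le5$ |

*Table 1. Labels and their constraints. An entry such as ${\uparrow\uparrow}\le3$ means $|d^{\uparrow\uparrow}|\le3$.*

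We also use a concept name $\mathsf P_t$ for each tile $t$. Its instances are said to *carry* $t$.

**Definition 3.1.** A pair $(\mathcal I,o)$ is a *$\mathcal D$-scaffold* if $o$ is labelled $\mathsf{Root}$ and every reachable element $d$ satisfies the following conditions.

- **(SLab)** $d$ has exactly one label.
- **(SChild)** $d$ has a child with each label required in its row, and every child of $d$ has a label that is required or optional in that row.
- **(SCount)** $d$ obeys the bounds in its row.
- **(STile)** If $d$ is labelled $\mathsf F_q$, it carries a tile. If $d$ is labelled $\mathsf V_{q+\mathbf x+\mathbf y}$, and has an $\mathsf F_q$-grandchild carrying $t$ and an $\mathsf F_{q+\mathbf u}$-grandchild carrying $t'$, then $(t,t')\in\Theta_{\mathbf u}$.

**Lemma 3.2.** One can compute an $\mathcal{ALCN}(\circ,{}^-)$-concept $C_{\mathcal D}$ whose models are exactly the $\mathcal D$-scaffolds. In a scaffold, every path of length $k$ from $o$ ends in an element whose label has level $k$.

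*Proof.* At a single element, (SLab) and (SChild) are expressed by $\mathcal{ALC}$-concepts of depth at most one. Condition (SCount) is a conjunction of implications such as $\mathsf S_q\to({\ge}4\,r^-)\sqcap({\le}2\,r^-\circ r^-)$. Condition (STile) is expressed by the concepts $\mathsf F_q\to\bigsqcup_{t}\mathsf P_t$ and, for $(t,t')\notin\Theta_{\mathbf u}$,
$$\mathsf V_{q+\mathbf x+\mathbf y}\to\neg\big(\exists r.\exists r.(\mathsf F_q\sqcap\mathsf P_t)\sqcap\exists r.\exists r.(\mathsf F_{q+\mathbf u}\sqcap\mathsf P_{t'})\big).$$
Let $\mathit{Ax}$ be the conjunction of all these concepts. Let $C_{\mathcal D}$ be the conjunction of $\mathsf{Root}$ and $(\forall r.)^k\mathit{Ax}$ for $k=0,\dots,5$.

Every scaffold is a model of $C_{\mathcal D}$. Conversely, Table 1 only permits children on the next level. So in a model of $C_{\mathcal D}$, a path of length $k\le5$ from $o$ ends on level $k$. Level 5 permits no children. Hence there are no longer paths, and $\mathit{Ax}$ holds at every reachable element. ∎

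We first build scaffolds from tilings.

**Lemma 3.3.** If $\mathcal D$ tiles $\mathbb Z^2$, there is a $\mathcal D$-scaffold. If $\mathcal D$ tiles a torus, there is a finite one.

*Proof.* Let $\tau$ tile $P$, where $P=\mathbb Z^2$ or $P=\mathbb Z_n^2$. In the second case we repeat the tiling so that $4$ divides $n$.

For $i\in P$ with colour $c=i\bmod2$, take elements $v_i,e_{i,\mathbf u},s_i,f_i$, labelled $\mathsf V_c,\mathsf E_{c,\mathbf u},\mathsf S_c,\mathsf F_c$. Let $f_i$ carry just $\tau(i)$. If $c_1=0$, also take an element $\ell_i$ labelled $\mathsf{Tag}$. Add one element for each remaining label, namely $o,g,g_p,a_2,b_2,h_p,a_3,m,b_3,a_4,b_4$. The arcs are as follows, where $\mathbf 0=(0,0)$.

| Element | Parents | Element | Parents |
|---|---|---|---|
| $g,g_0,g_1$ | $o$ | $a_4$ | $a_3,m,b_3,v_{\mathbf 0},v_{\mathbf x}$ |
| $a_2$ | $g,g_0,g_1$ | $b_4$ | $b_3,v_{\mathbf 0},v_{\mathbf x}$ |
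| $b_2$ | $g$ | $v_i$ | $h_{\operatorname{par}(i\bmod 2)}$ |
| $h_p$ | $g_p$ | $e_{i,\mathbf u}$ | $v_i,v_{i+\mathbf u}$ |
| $a_3$ | $a_2,b_2,h_0,h_1$ | $s_i$ | $v_i,v_{i+\mathbf x},v_{i+\mathbf y},v_{i+\mathbf x+\mathbf y}$ |
| $m$ | $b_2,h_0,h_1$ | $f_i$ | $s_i,e_{i,\mathbf x},e_{i+\mathbf y,\mathbf x},e_{i,\mathbf y},e_{i+\mathbf x,\mathbf y}$ |
| $b_3$ | $b_2$ | $\ell_i$ | $e_{i,\mathbf x}$; also $a_4,b_4$ if $i=\mathbf 0$ |

Conditions (SLab) and (SChild), and the bounds on parents, can be read off this list.

The grandchildren of $o$, $g$, $b_2$ and $b_3$ are, respectively, $\{a_2,b_2,h_0,h_1\}$, $\{a_3,m,b_3\}$, $\{a_4,b_4\}$ and $\{\ell_{\mathbf 0}\}$. The grandchildren of $v_i$ are the four elements $f_{i-j}$ with $j\in\{0,1\}^2$, and one tag. For $v_{\mathbf 0}$ and $v_{\mathbf x}$ that tag is $\ell_{\mathbf 0}$, so their extra children contribute nothing new.

For grandparents we have
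$$a_3^{\uparrow\uparrow}=m^{\uparrow\uparrow}=\{g,g_0,g_1\},\qquad a_4^{\uparrow\uparrow}=a_3^{\uparrow},\qquad b_4^{\uparrow\uparrow}=\{b_2,h_0,h_1\},$$
$$e_{i,\mathbf u}^{\uparrow\uparrow}=s_i^{\uparrow\uparrow}=\{h_0,h_1\},\qquad f_i^{\uparrow\uparrow}=s_i^{\uparrow},\qquad \ell_{\mathbf 0}^{\uparrow\uparrow}=a_4^{\uparrow},$$
and every other tag has two grandparents. This gives (SCount).

Finally, (STile) at $v_i$ compares $f_{i-\mathbf x-\mathbf y}$ with $f_{i-\mathbf x-\mathbf y+\mathbf u}$. It holds because $\tau$ is a tiling. ∎

For the converse, fix an arbitrary $\mathcal D$-scaffold $(\mathcal I,o)$. From now on, a *vertex*, *edge* or *face* is a **reachable** element with a label $\mathsf V_c$, $\mathsf E_{c,\mathbf u}$ or $\mathsf F_q$, respectively. Two counting principles drive the argument.

**Lemma 3.4.** A reachable element labelled as on the left has exactly one grandchild with each label on the right, and no other grandchildren.

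- $\mathsf{Root}$: $\mathsf A_2,\mathsf B_2,\mathsf{Hub}_0,\mathsf{Hub}_1$.
- $\mathsf G$: $\mathsf A_3,\mathsf B_3,\mathsf{Mid}$.
- $\mathsf B_2$: $\mathsf A_4,\mathsf B_4$.
- $\mathsf B_3$: $\mathsf{Tag}$.
- $\mathsf V_c$: $\mathsf{Tag}$ and the four labels $\mathsf F_q$.

*Proof.* Two applications of (SChild) give a grandchild with each listed label. These are distinct by (SLab), and their number equals the bound in (SCount). ∎

In particular, there is exactly one reachable element $h_p$ labelled $\mathsf{Hub}_p$. A vertex $v$ of colour $c$ has a reachable parent, which must be labelled $\mathsf{Hub}_{\operatorname{par}(c)}$. Since $v$ has at most one parent,
$$v^{\uparrow}=\{h_{\operatorname{par}(c)}\}.\tag{1}$$
We write $v\langle q\rangle$ for the unique $\mathsf F_q$-grandchild of a vertex $v$.

**Lemma 3.5.** Let $z$ be a child of a reachable element $d$. Suppose that the labels of $(d,z)$ are $(\mathsf A_3,\mathsf A_4)$, $(\mathsf A_4,\mathsf{Tag})$ or $(\mathsf S_q,\mathsf F_q)$. Then $z^{\uparrow\uparrow}=d^{\uparrow}$, and every parent $d'$ of $z$ satisfies $d'^{\uparrow\uparrow}\subseteq d^{\uparrow\uparrow}$.

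*Proof.* We have $d^{\uparrow}\subseteq z^{\uparrow\uparrow}$, and (SCount) gives $|z^{\uparrow\uparrow}|\le k\le|d^{\uparrow}|$ with $k=4,5,4$ in the three cases. So the two sets coincide. Hence $d'^{\uparrow}\subseteq z^{\uparrow\uparrow}=d^{\uparrow}$, and we take parents on both sides. ∎

Call an edge labelled $\mathsf E_{c,\mathbf u}$ *complete* if its parents include a vertex of colour $c$ and a vertex of colour $c+\mathbf u$. The next lemma is how new vertices are obtained.

**Lemma 3.6.** An edge all of whose grandparents are reachable is complete.

*Proof.* Let the edge $e$ be labelled $\mathsf E_{c,\mathbf u}$. By (SChild), every reachable parent of $e$ is a vertex of colour $c$ or $c+\mathbf u$. As $e$ is reachable, it has such a parent $v$.

The vertex $v$ has one parent, while $e$ has at least two grandparents. So some parent $v'$ of $e$ has a parent $h\notin v^{\uparrow}$. By assumption $h$ is reachable, and hence so is $v'$. Thus $v'$ is a vertex, and by (1) its colour differs from that of $v$. ∎

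The finite gadget serves only to provide one complete edge.

**Lemma 3.7.** There is a complete edge.

*Proof.* Choose children $g,g_0,g_1$ of $o$ labelled $\mathsf G,\mathsf G_0,\mathsf G_1$. Applying Lemma 3.4 and (SChild) four times gives the following elements, named after their labels.

- The grandchildren of $o$ are $a_2,b_2,h_0,h_1$. Here $a_2$ is a child of each of $g,g_0,g_1$, and $b_2$ is a child of $g$.
- The grandchildren of $g$ are $a_3,b_3,m$. All three are children of $b_2$, and $a_3$ is also a child of $a_2$.
- The grandchildren of $b_2$ are $a_4,b_4$. Both are children of $b_3$, and $a_4$ is also a child of $a_3$ and of $m$.
- The only grandchild of $b_3$ is a tag $\ell$. It is a child of $a_4$ and of $b_4$.

The element $a_3$ has at most three grandparents, so $a_3^{\uparrow\uparrow}=\{g,g_0,g_1\}$. Lemma 3.5 for $(a_3,a_4)$ gives $m^{\uparrow\uparrow}\subseteq\{g,g_0,g_1\}$. Equality follows, because $m$ has at least three grandparents.

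Hence, for each $p$, some parent of $m$ is a child of $g_p$. This parent is reachable and is labelled $\mathsf A_2$ or $\mathsf{Hub}_p$. The label $\mathsf A_2$ permits no $\mathsf{Mid}$-child, so the parent is $h_p$. Thus $h_0$ and $h_1$ are grandparents of $a_4$, as are $a_2$ and $b_2$. By (SCount) there are no others. Lemma 3.5 for $(a_4,\ell)$ now yields
$$d^{\uparrow\uparrow}\subseteq\{a_2,b_2,h_0,h_1\}\quad\text{for every parent } d \text{ of } \ell.\tag{2}$$

Apply (2) to $b_4$, which by (SCount) has a grandparent other than $b_2$. That grandparent is not $a_2$: the children of $a_2$ are labelled $\mathsf A_3$, and so have no $\mathsf B_4$-children. Therefore $b_4$ has a parent $v$ that is a child of $h_0$ or $h_1$. Neither $\mathsf A_3$ nor $\mathsf{Mid}$ permits a $\mathsf B_4$-child, so $v$ is a vertex.

By Lemma 3.4, $\ell$ is the only $\mathsf{Tag}$-grandchild of $v$. By (SChild), some edge $e\in v^{\downarrow}$ has a $\mathsf{Tag}$-child, which must then be $\ell$. By (2) and Lemma 3.6, $e$ is complete. ∎

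Call a face *full* if one of its parents is a complete edge. Every edge has a face among its children, so full faces exist. We next show that completeness spreads around a face.

**Lemma 3.8.** Let $z$ be a full face. Then every edge that is a parent of $z$ is complete, and $z^{\uparrow\uparrow}$ consists of exactly four vertices, one of each colour.

*Proof.* Let $z$ be labelled $\mathsf F_q$. As $z$ is full, $z^{\uparrow\uparrow}$ contains vertices $v,v'$ of different parities. Let $s$ be an $\mathsf S_q$-child of $v$. It has an $\mathsf F_q$-child, which must be $v\langle q\rangle=z$.

By Lemma 3.5 we have $s^{\uparrow}=z^{\uparrow\uparrow}$, so both $v$ and $v'$ are parents of $s$. By (1) and (SCount), $s^{\uparrow\uparrow}=\{h_0,h_1\}$. By Lemma 3.5 again, every parent of $z$ has all its grandparents in $\{h_0,h_1\}$. The first claim follows from Lemma 3.6.

Now let $w\in z^{\uparrow\uparrow}$ be a vertex of colour $c$, and fix $\mathbf u$. Between them, the labels $\mathsf E_{c,\mathbf u}$ and $\mathsf E_{c+\mathbf u,\mathbf u}$ require children with all four face labels. So $w$ has a child with one of these two labels that is a parent of $w\langle q\rangle=z$. This edge is complete, and hence $z^{\uparrow\uparrow}$ contains a vertex of colour $c+\mathbf u$. Repeating the step produces all four colours. By (SCount), $z$ has no further grandparents. ∎

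For a full face $z$, let $z[c]$ be its grandparent of colour $c$. If $z$ is labelled $\mathsf F_q$, define
$$\operatorname{next}_{\mathbf u}(z)=z[q+\mathbf u]\langle q+\mathbf u\rangle .$$
For every face $z$, choose a tile $\operatorname{tile}(z)$ that it carries.

**Lemma 3.9.** The maps $\operatorname{next}_{\mathbf x}$ and $\operatorname{next}_{\mathbf y}$ send full faces to full faces, and they commute. Moreover, $(\operatorname{tile}(z),\operatorname{tile}(\operatorname{next}_{\mathbf u}(z)))\in\Theta_{\mathbf u}$ for every full face $z$.

*Proof.* Let $z$ be a full face labelled $\mathsf F_q$. Put $z'=\operatorname{next}_{\mathbf u}(z)$ and $w=z[q+\mathbf x+\mathbf y]$.

The vertex $z[q+\mathbf u]$ has a child $e$ labelled $\mathsf E_{q+\mathbf u,\bar{\mathbf u}}$. This edge has children labelled $\mathsf F_{q+\mathbf u}$ and $\mathsf F_q$. By Lemma 3.4 they are $z'$ and $z$. By Lemma 3.8, $e$ is complete, so $z'$ is full.

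Being complete, $e$ has a parent that is a vertex of colour $q+\mathbf x+\mathbf y$. This vertex lies in $z^{\uparrow\uparrow}$, so it is $w$. Thus $z=w\langle q\rangle$ and $z'=w\langle q+\mathbf u\rangle$, and (STile) at $w$ gives the claim about tiles.

We also get $z'[q+\mathbf u+\bar{\mathbf u}]=w$, and therefore
$$\operatorname{next}_{\bar{\mathbf u}}(\operatorname{next}_{\mathbf u}(z))=w\langle q+\mathbf x+\mathbf y\rangle .$$
The right-hand side does not depend on $\mathbf u$, so the maps commute. ∎

**Lemma 3.10.** If there is a $\mathcal D$-scaffold, then $\mathcal D$ tiles $\mathbb N^2$. If there is a finite one, then $\mathcal D$ tiles a torus.

*Proof.* Write $X=\operatorname{next}_{\mathbf x}$ and $Y=\operatorname{next}_{\mathbf y}$, and take a full face $z$. By Lemma 3.9, the map $(i,j)\mapsto\operatorname{tile}(X^iY^jz)$ is a tiling of $\mathbb N^2$.

If the scaffold is finite, there is $k\ge1$ such that $X^k$ and $Y^k$ are both idempotent. Both maps then fix $z_0=X^kY^kz$. The tiling obtained from $z_0$ has period $k$ in both directions, and so gives a tiling of $\mathbb Z_k^2$. ∎

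Lemmas 3.2, 3.3 and 3.10 reduce the first two problems of Fact 2.1 to satisfiability and finite satisfiability, respectively. The matching upper bounds hold because concepts translate effectively into first-order logic. This proves our main result.

**Theorem 3.11.** Concept satisfiability for $\mathcal{ALCN}(\circ,{}^-)$ is $\Pi^0_1$-complete, and finite concept satisfiability is $\Sigma^0_1$-complete. Both statements hold already for concepts of depth at most 7 over one role name $r$, whose number restrictions use only the chains $r^-$, $r\circ r$ and $r^-\circ r^-$ and numbers up to 5.

## 4. Negative results II: An exponential grid from $r\circ r$

Without inverses, counting grandchildren still produces an exponential grid. We build a pyramid in which each element has a $3\times3$ block of children, and neighbouring blocks overlap.

Let $\mathcal D,t_0,n$ be as in Fact 2.1(3). Put $Q_k=\{0,\dots,2^{k+1}-2\}^2$ and $\Lambda=\{0,1,2\}^2$. Then $Q_{k+1}$ is the union of the blocks $2j+\Lambda$ for $j\in Q_k$. Consecutive intervals $[2m,2m+2]$ share an end point, so arguing in each coordinate gives:

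> $(*)$ Any two points of $Q_{k+1}$ that differ by at most 1 in each coordinate lie in a common block $2j+\Lambda$ with $j\in Q_k$.

We use concept names $\mathsf L_c$ for $c\in\mathbb Z_8^2$, reading all subscripts modulo 8. To *impose $D$ at depth $k$* means to take the concept $(\forall r.)^kD$. Let $C_{\mathcal D,n}$ be the conjunction of the following concepts.

- **(PLab)** At depths $0,\dots,n$, impose that the names $\mathsf L_c$ are pairwise disjoint.
- **(PChild)** At depths $0,\dots,n-1$, impose $({\le}9\,r)$ and all concepts $\mathsf L_c\to\exists r.\mathsf L_{2c+a}$ with $a\in\Lambda$.
- **(PGlue)** At depths $0,\dots,n-2$, impose $({\le}49\,r\circ r)$.
- **(PTile)** At depth $n$, impose $\bigsqcup_t\mathsf P_t$. At depth $n-1$, for all $c$, all $a,a+\mathbf u\in\Lambda$ and all $(t,t')\notin\Theta_{\mathbf u}$, impose
$$\mathsf L_c\to\neg\big(\exists r.(\mathsf L_{2c+a}\sqcap\mathsf P_t)\sqcap\exists r.(\mathsf L_{2c+a+\mathbf u}\sqcap\mathsf P_{t'})\big).$$
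- **(PInit)** The concept $Z_n$, where $Z_0=\mathsf L_{\mathbf 0}\sqcap\mathsf P_{t_0}$ and $Z_{k+1}=\mathsf L_{\mathbf 0}\sqcap\exists r.Z_k$.

This concept is computable in polynomial time.

**Lemma 4.1.** $C_{\mathcal D,n}$ is satisfiable iff $Q_n$ has a tiling with $t_0$ at the origin.

*Proof.* Given such a tiling $\tau$, take the elements $(k,i)$ with $k\le n$ and $i\in Q_k$, and label $(k,i)$ by $\mathsf L_i$. For $k<n$, let its children be the elements $(k+1,2i+a)$ with $a\in\Lambda$. Let $(n,i)$ carry $\tau(i)$. For $k\le n-2$, the grandchildren of $(k,i)$ occupy the 49 positions $4i+\{0,\dots,6\}^2$, so (PGlue) holds at $(0,\mathbf 0)$. The other conjuncts hold by construction.

Conversely, let $(\mathcal I,o)$ be a model. An element labelled $\mathsf L_c$ at depth $k<n$ has exactly one child with each of the nine labels $\mathsf L_{2c+a}$, $a\in\Lambda$. If $k\le n-2$, it has grandchildren with the 49 distinct labels $\mathsf L_{4c+b}$, $b\in\{0,\dots,6\}^2$. By (PGlue) it has exactly one grandchild with each of them.

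We define elements $\pi_k(i)$ at depth $k$, labelled $\mathsf L_i$, for $i\in Q_k$. Put $\pi_0(\mathbf 0)=o$, and let $\pi_{k+1}(2i+a)$ be the $\mathsf L_{2i+a}$-child of $\pi_k(i)$. To see that this is well defined, suppose that $2i+a=2i'+a'$ with $i\ne i'$. Then $k\ge1$, and $i,i'$ differ by at most 1 in each coordinate. By $(*)$, $\pi_k(i)$ and $\pi_k(i')$ are children of a single element $\pi_{k-1}(j)$. The two candidate values are grandchildren of this element with the same label, so they coincide.

Let $\tau(i)$ be a tile carried by $\pi_n(i)$. By (PInit) we may choose $\tau(\mathbf 0)=t_0$. By $(*)$ and (PTile), $\tau$ is a tiling of $Q_n$. ∎

**Theorem 4.2.** Concept satisfiability for $\mathcal{ALCN}(\circ)$ is NExpTime-hard, already with one role name $r$, the chains $r$ and $r\circ r$, and numbers up to 49.

## 5. Positive results: The border of decidability

We consider three fragments, defined by the roles allowed in number restrictions.

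- **(F1)** Arbitrary $\{\circ,\sqcup\}$-roles.
- **(F2)** Chains of any length with at most one inverse letter.
- **(F3)** Chains of length at most two, except those consisting of two role names.

Fragment (F1) is the logic treated in [Gra03]. We include a short proof of its upper bound, which also prepares for (F2). All three arguments are variants of the selection method from modal logic.

Fix a concept $C$ of length $n$ in one of these fragments, and a model $(\mathcal I,o)$. We may assume that role names not occurring in $C$ are interpreted as empty. Let $N=2^n$, which exceeds every number in $C$. Each role in $C$ is a union of at most $2^n$ chains of length at most $n$. Let $W$ be the set of non-empty suffixes of all these chains, so that $|W|=2^{O(n)}$. The empty word denotes the identity relation.

The truth of a number restriction of $C$ at $d$ depends only on $\min(N,|R^{\mathcal I}(d)|)$. Write $X\preceq Y$ if $X\subseteq Y$ and either $X=Y$ or $|X|\ge N$. This relation is transitive, is preserved by arbitrary unions, and implies $\min(N,|X|)=\min(N,|Y|)$.

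For each element $d$ and role name $r$, select a set $\sigma_r(d)\subseteq r^{\mathcal I}(d)$ such that:

- **(Sel1)** $\sigma_r(d)$ contains a witness for each subconcept $\exists r.D$ of $C$ that holds at $d$.
- **(Sel2)** $\bigcup_{e\in\sigma_r(d)}w^{\mathcal I}(e)\preceq(rw)^{\mathcal I}(d)$ for each $rw\in W$, where $w$ may be empty.

For (Sel2), pick $N$ elements of $(rw)^{\mathcal I}(d)$, or all of them if there are fewer, and select the first step of one walk to each. Thus we can ensure $|\sigma_r(d)|\le n+N|W|=2^{O(n)}$. Note that (Sel2) remains true if $\sigma_r(d)$ is replaced by a larger subset of $r^{\mathcal I}(d)$.

Call a model *slim* if its distinguished element reaches only $2^{O(n^2)}$ elements by following at most $n$ arcs forwards. It suffices to find slim models.

**Lemma 5.1.** If $C$ has a slim model, it has a model of size $2^{O(n^2)}$.

*Proof.* Let $(\mathcal J,o)$ be slim, and let $U$ be the set of elements reached from $o$ in at most $n$ forward steps. For each $d\in U$ and each role $R$ counted in $C$, choose $\min(N,|R^{\mathcal J}(d)|)$ elements of $R^{\mathcal J}(d)$ and one witnessing walk to each. Restrict $\mathcal J$ to $U$ and the elements of these walks. The result $\mathcal J'$ has at most $|U|(1+n^2N)$ elements.

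For $d\in U$ we have $R^{\mathcal J'}(d)\preceq R^{\mathcal J}(d)$. Moreover, elements reached in fewer than $n$ steps keep all their successors. By structural induction, a subconcept of depth at most $n-k$ keeps its truth value at all elements reached within $k$ steps. In particular, $o$ still satisfies $C$. ∎

**Lemma 5.2.** If $C$ is in (F1), it has a slim model.

*Proof.* Obtain $\mathcal J$ from $\mathcal I$ by setting $r^{\mathcal J}(d)=\sigma_r(d)$. We claim that $w^{\mathcal J}(d)\preceq w^{\mathcal I}(d)$ for all $d$ and all $w\in W$. This is trivial for the empty word, and the inductive step is
$$(rw)^{\mathcal J}(d)=\bigcup_{e\in r^{\mathcal J}(d)}w^{\mathcal J}(e)\ \preceq\bigcup_{e\in r^{\mathcal J}(d)}w^{\mathcal I}(e)\ \preceq\ (rw)^{\mathcal I}(d).\tag{3}$$
Taking unions shows that all number restrictions of $C$ keep their truth values. By (Sel1) and structural induction, so do all subconcepts. Out-degrees in $\mathcal J$ are $2^{O(n)}$, so $(\mathcal J,o)$ is slim. ∎

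With an inverse letter, the selected elements must keep their incoming arcs. We arrange the model in layers to make this possible.

**Lemma 5.3.** If $C$ is in (F2), it has a slim model.

*Proof.* First replace $\mathcal I$ by its layered copy with domain $\Delta^{\mathcal I}\times\mathbb Z$. The element $(d,k)$ has the concept names of $d$, and an $r$-arc to $(e,k+1)$ whenever $(d,e)\in r^{\mathcal I}$. All end points of a given chain from $(d,k)$ lie in one layer, so projection maps them bijectively onto the end points from $d$. Hence $(o,0)$ satisfies $C$. Call this model $(\mathcal I,o)$ again, and make the selection $\sigma$ in it.

Put $S_0=\{o\}$, $S_{k+1}=\bigcup_{r}\bigcup_{d\in S_k}\sigma_r(d)$ and $S=\bigcup_kS_k$. Obtain $\mathcal J$ by deleting all arcs that lead from $S$ to its complement. Then:

1. $\sigma_r(d)\subseteq r^{\mathcal J}(d)\subseteq r^{\mathcal I}(d)$ for every $d$.
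2. $r^{\mathcal J}(d)\subseteq S$ and $(r^-)^{\mathcal J}(d)=(r^-)^{\mathcal I}(d)$ for every $d\in S$.

By item 1 and (3), we have $w^{\mathcal J}(d)\preceq w^{\mathcal I}(d)$ for all $d$ and all inverse-free $w\in W$.

For $d\in S$, the same holds when $w\in W$ contains an inverse letter. We use induction on the position of that letter. If $w=r^-w'$, then $w'$ is inverse-free and $d$ has the same $r$-predecessors in both interpretations, so we take the union over these predecessors. If $w=rw'$, then $r^{\mathcal J}(d)\subseteq S$, so the induction hypothesis justifies (3).

Together with (Sel1) and item 2, this shows that all subconcepts keep their truth values on $S$. Finally, an element reached from $o$ by exactly $k$ arcs of $\mathcal J$ belongs to $S$ and to layer $k$. It therefore lies in $S_k$, and $(\mathcal J,o)$ is slim. ∎

Section 3 shows that this approach must fail once both grandparents and grandchildren are counted. If grandchildren are not counted, we can instead unravel the reachable part into a tree.

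**Lemma 5.4.** If $C$ is in (F3), it has a slim model.

*Proof.* We construct an interpretation $\mathcal J$. Its *nodes* are the sequences $\pi=d_0r_1d_1\dots r_kd_k$ with $d_0=o$ and $d_i\in\sigma_{r_i}(d_{i-1})$. A node has the concept names of its last element, and an $r$-arc to each node $\pi re$.

The nodes are partitioned into *families*. One family is $\{o\}$. The others are the non-empty sets $\Phi=\{\pi re\mid e\in\sigma_r(d)\}$, where $\pi$ ends in $d$. For such a family, $(r,d)$ is its *own pair*. The family $\{o\}$ has no own pair. Let $D_\Phi$ be the set of last elements of the members of $\Phi$, and let $\Phi_e$ be the member ending in $e$.

Consider a family $\Phi$ and a pair $(s,d')$ other than its own pair, where $s$ is a role name and $s^{\mathcal I}(d')\cap D_\Phi\ne\emptyset$. Add an element $[\Phi,s,d']$, with an $s$-arc to $\Phi_e$ for each $e\in s^{\mathcal I}(d')\cap D_\Phi$. Next, for each letter $\lambda$ and each $f\in\lambda^{\mathcal I}(d')$, make the element $[\Phi,s,\lambda,f]$ a $\lambda$-successor of $[\Phi,s,d']$, unless

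- (a) $\lambda=s$ and $f\in D_\Phi$, or
- (b) the own pair of $\Phi$ has the form $(s,d)$, and $f\in\lambda^{\mathcal I}(d)$.

The element $[\Phi,s,\lambda,f]$ is shared between all relevant $d'$. No arc leads from a node to an added element, so only $2^{O(n^2)}$ elements are reached from $o$ within $n$ steps.

We claim that for each chain $w\in W$, the sets $w^{\mathcal J}(\Phi_e)$ and $w^{\mathcal I}(e)$ have the same size when sizes are capped at $N$.

*Case $w=s$.* This is (Sel2).

*Cases $w=s^-$ and $w=rs^-$.* Take any subset of a family. Its $s$-predecessors in $\mathcal J$ correspond bijectively to the $s$-predecessors of its last elements in $\mathcal I$. Indeed, $d'$ is represented by the parent node if $(s,d')$ is the own pair, and by the added element otherwise. For $w=s^-$, apply this to $\{\Phi_e\}$. For $w=rs^-$, apply it to the set of $r$-successors of $\Phi_e$, and use (Sel2).

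*Case $w=s^-\lambda$.* Suppose first that $\Phi$ has no own pair of the form $(s,d)$. Then $w^{\mathcal J}(\Phi_e)$ has exactly one element for each $f\in w^{\mathcal I}(e)$. This element is $\Phi_f$ if (a) applies, and $[\Phi,s,\lambda,f]$ otherwise.

Now suppose that the own pair is $(s,d)$, with parent node $\pi$. Then (a) implies (b), and $w^{\mathcal J}(\Phi_e)$ is the disjoint union of $\lambda^{\mathcal J}(\pi)$ and
$$\{[\Phi,s,\lambda,f]\mid f\in w^{\mathcal I}(e)\setminus\lambda^{\mathcal I}(d)\}.$$
Since $\lambda\in W$, the earlier cases show that $\lambda^{\mathcal J}(\pi)$ and $\lambda^{\mathcal I}(d)$ have the same capped size. As $\lambda^{\mathcal I}(d)\subseteq w^{\mathcal I}(e)$, the claim follows.

By the claim, (Sel1) and structural induction, each node satisfies the same subconcepts of $C$ as its last element. So $(\mathcal J,o)$ is a slim model. ∎

A concept can be evaluated in a finite interpretation in polynomial time, so we may guess an exponential model and verify it. Together with Theorem 4.2, this gives the following.

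**Theorem 5.5.** Every satisfiable concept of length $n$ in (F1), (F2) or (F3) has a model of size $2^{O(n^2)}$. Concept satisfiability is NExpTime-complete for (F1) and (F2), and is in NExpTime for (F3).

Thus one inverse per chain is decidable, and two are not. We also obtain an exact criterion for short chains. A chain of length two has one of the four *shapes* $rs$, $rs^-$, $r^-s$ and $r^-s^-$.

**Corollary 5.6.** Let $\Sigma$ be a set of shapes. Extend $\mathcal{ALC}$ with number restrictions on single letters and on chains with a shape in $\Sigma$. Concept satisfiability for this logic is undecidable iff $\Sigma$ contains both $rs$ and $r^-s^-$.

*Proof.* If both shapes are present, Theorem 3.11 applies. Without $r^-s^-$ the logic lies in (F2), and without $rs$ it lies in (F3). ∎

Combining Theorems 3.11, 4.2 and 5.5 with Fact 2.2 covers all sixteen logics.

**Corollary 5.7.** Let $M\subseteq\{\circ,\sqcup,\sqcap,{}^-\}$. Concept satisfiability for $\mathcal{ALCN}(M)$ is

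- PSpace-complete if $\circ\notin M$,
- NExpTime-complete if $M=\{\circ\}$ or $M=\{\circ,\sqcup\}$, and
- undecidable otherwise.

## 6. Conclusions

We proved that number restrictions on chains with inverses make $\mathcal{ALC}$ undecidable, which completes the classification begun by Baader and Sattler. The reduction counts only parents, grandparents and grandchildren along one role, and neither of the last two can be dropped. Three questions remain.

- Corollary 5.6 concerns chains of length two. Is there a similarly simple criterion for arbitrary sets of shapes of longer chains?
- Our reduction uses numbers up to 5. Is $\mathcal{ALCN}(\circ,{}^-)$ decidable when only the restrictions $({\le}0\,R)$ and $({\le}1\,R)$ and their negations are allowed?
- The complexity of (F3) lies between PSpace and NExpTime. What is its exact complexity?

## References

[BS95] P. Blackburn and J. Seligman. Hybrid languages. *Journal of Logic, Language and Information* 4(3), 1995.

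[BS96] F. Baader and U. Sattler. Number restrictions on complex roles in description logics. In *Proc. KR*, 1996.

[BS99] F. Baader and U. Sattler. Expressive number restrictions in description logics. *Journal of Logic and Computation* 9(3):319–350, 1999.

[Ber66] R. Berger. The undecidability of the domino problem. *Memoirs of the American Mathematical Society* 66, 1966.

[BGG97] E. Börger, E. Grädel and Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.

[GK72] Y. Gurevich and I. Koryakov. Remarks on Berger's paper on the domino problem. *Siberian Mathematical Journal* 13, 1972.

[Gra02] F. Grandi. On expressive description logics with composition of roles in number restrictions. In *Proc. LPAR*, 2002. See also *On decidability of expressive description logics with composition of roles in number restrictions*, arXiv:cs/0308029, 2003.

[Gra03] F. Grandi. A tableau algorithm for $\mathcal{ALCN}(\circ,\sqcup)$. In *Proc. International Workshop on Description Logics*, 2003.

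[SS91] M. Schmidt-Schauß and G. Smolka. Attributive concept descriptions with complements. *Artificial Intelligence* 48(1), 1991.

[Tob01] S. Tobies. *Complexity Results and Practical Algorithms for Logics in Knowledge Representation*. PhD thesis, RWTH Aachen, 2001.

[vEB97] P. van Emde Boas. The convenience of tilings. In *Complexity, Logic, and Recursion Theory*. Marcel Dekker, 1997.
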